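# Concentration of regularized sparse random matrices by summation by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou and Amini proved that a data-driven degree regularization brings the adjacency matrix of a sparse bipartite block model within $O(\sqrt d)$ of its mean. They deduced that three spectral clustering algorithms are consistent. Their proof rests on the Le–Levina–Vershynin theorem. We give a short proof of these results, including the Le–Levina–Vershynin theorem itself. The spectral estimate uses Chernoff's bound, one union bound, summation by parts and Cauchy–Schwarz. It needs no net, dyadic decomposition, factorization theorem or iteration. At failure probability $n^{-r}$, it also improves the factor $r^{3/2}$ to $\sqrt r$.

## 1. Results and prior work

Throughout, $A$ is an $n_1\times n_2$ matrix with independent Bernoulli entries, $n_1\le n_2$, and
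$$P=\mathbb EA,\qquad d=n_2\max_{i,j}P_{ij}>0 .$$
We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_F$ for the Frobenius norm.

Let $I$ be a set of rows and $J$ a set of columns. A *reduction of $A$ at $(I,J)$* is a matrix $W$ such that $0\le W\le A$ entrywise and $W_{ij}=A_{ij}$ whenever $i\notin I$ and $j\notin J$.

### The theorem of Zhou and Amini

In the bipartite stochastic block model, the rows form $k_1$ clusters of sizes $n_{1s}$ and the columns form $k_2$ clusters of sizes $n_{2\ell}$. The mean $P_{ij}$ depends only on the clusters of $i$ and $j$. Put $\bar d=n_1^{-1}\sum_{i,j}P_{ij}$. The assumption of [ZA] is that, for some $\beta\ge1$ and all $s,\ell$,
$$n_{1s}\ge\frac{n_1}{\beta k_1},\qquad n_{2\ell}\ge\frac{n_2}{\beta k_2},\qquad \Big(\frac{n_2}{n_1}\Big)^2\max\{8\beta k_1,8\beta k_2,90\}\le\bar d\le\frac{n_1}2. \tag{A2}$$

**The regularization algorithm.** Let $D_i$ be the row sums of $A$, let $\bar D$ be their average, and order them as $D_{(1)}\ge D_{(2)}\ge\cdots$. Set
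$$\alpha=\lfloor n_1/\bar D\rfloor,\qquad \tau_1=3D_{(\alpha)},\qquad I=\{i:D_i\ge\tau_1\}.$$
Define $\tau_2$ and $J$ in the same way from $A^{\mathsf T}$. Output any reduction $W$ at $(I,J)$ whose rows in $I$ have sum at most $\tau_1$ and whose columns in $J$ have sum at most $\tau_2$. We also allow the variant in which only the sums of squares obey these bounds.

The pseudocode in [ZA] leaves the condition $0\le W\le A$ implicit. It is part of the theorem of [LLV] that they invoke, and it cannot be dropped (see the remark in Section 3).

**Theorem 1.** *Assume the block model with (A2), and let $r\ge1$. With probability at least $1-n_2^{-r}-6e^{-n_1}$, the algorithm is well defined and every possible output satisfies*
$$\|W-P\|\le350\sqrt{rd}.$$

This contains the main concentration theorem of [ZA, Section 4.1]. That theorem gives $Cr^{3/2}\sqrt d$ with probability at least $1-n_2^{-r}-6e^{-n_1/80}-2e^{-n_1/(\beta\max\{k_1,k_2\})}$. Section 4 derives the three consistency theorems of [ZA, Section 5].

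The difficulty lies in the next statement, which needs no block structure. Let $\Delta(W)$ be the largest squared Euclidean norm of a row or column of $W$. For a reduction, this is at most the largest row or column sum. Let $P^{I,J}$ agree with $P$ where $i\in I$ or $j\in J$, and vanish elsewhere.

**Theorem 2.** *Let $r\ge1$. With probability at least $1-\frac12n_2^{-r}$, for all $I,J$ and all reductions $W$ of $A$ at $(I,J)$,*
$$\|W-P\|\le108\sqrt{rd}+20\sqrt{r\Delta(W)}+\|P^{I,J}\|.$$

The last term is easy to bound. If $d_i$ and $d'_j$ are the row and column sums of $P$, then
$$\|P^{I,J}\|^2\le\|P^{I,J}\|_F^2\le\frac d{n_2}\Big(\sum_{i\in I}d_i+\sum_{j\in J}d'_j\Big). \tag{1}$$
This is at most $20d$ when $|I|,|J|\le10n_2/d$. Hence Theorem 2 contains the Le–Levina–Vershynin theorem [LLV, Theorem 2.1], in both its $\ell_1$ and $\ell_2$ forms, with $\sqrt r$ in place of $r^{3/2}$. For an undirected graph, apply it to the upper and the strictly lower triangular parts and add the bounds.

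### Earlier proofs

The proof in [ZA] combines tail estimates for the ordered degrees with [LLV]. The proof in [LLV] uses Grothendieck–Pietsch factorization inside an iterative construction, which partitions the entries into three classes. To my knowledge, this was the simplest complete proof covering arbitrary reductions.

Two other methods give related bounds.

- **The Kahn–Szemerédi method** [FKS] handles the deletion of high-degree vertices [FO, CRV]. It uses a net and Bernstein's inequality for the small products $x_iy_j$. For the large products it uses a discrepancy estimate and a dyadic case analysis. Zhou and Zhu [ZZ] recently streamlined the second part, for tensors of every order, by adding Poisson rate functions over disjoint boxes. Their proof keeps the net, the separate Bernstein estimate and the dyadic decomposition. Lucca and Pesenti [LP] reorganize the method for entry probabilities at most $n^{-1-\varepsilon}$, also using a net.
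- **Nonbacktracking methods** [BBK] give sharper constants for centered matrices, through an Ihara–Bass formula and path counting.

### What is new

The main contribution is the proof of Theorem 2. One inequality about the row sums of square submatrices replaces both halves of the Kahn–Szemerédi argument. Summation by parts then converts it directly into an operator norm bound. The same rate function also shortens the analysis of the thresholds $\tau_1,\tau_2$.

Some ingredients have precedents. Inequality (5) below is a joint rate estimate of the kind used in [ZZ], with single rows as boxes and with both tails retained. Separating rows by their degree into a set appears in [LLV] and [T]. Bilu and Linial [BL] pass from indicator vectors to general vectors, at the cost of a logarithm. The clustering arguments in Section 4 are standard [LR, ZA] and are included for completeness.

## 2. Proof of Theorem 2

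### Chernoff's bound

Let $h(x,\mu)=x\log(x/\mu)-x+\mu$, with $h(0,\mu)=\mu$. Then
$$(x-\mu)^2\le2\max\{x,\mu\}\,h(x,\mu),\qquad h(x,\mu)\ge x\log\frac{x}{e\mu}. \tag{2}$$
The first inequality is Taylor's formula at $x=\mu$, since $\partial_x^2h=1/x$. The second drops the term $\mu$. Below, $\mu=0$ occurs only together with $x=0$, and such terms contribute nothing.

Let $X$ be a sum of independent Bernoulli variables with mean $\mu$. Then $\mathbb Ee^{\theta X}\le\exp(\mu(e^\theta-1))$. Optimizing over $\theta$ gives Chernoff's bound $e^{-h(x,\mu)}$ for $\mathbb P(X\ge x)$ when $x\ge\mu$, and for $\mathbb P(X\le x)$ when $x\le\mu$. Thus
$$\mathbb P\big(h(X,\mu)\ge u\big)\le2e^{-u}. \tag{3}$$
Integrating gives $\mathbb Ee^{h(X,\mu)/2}\le1+\int_0^\infty e^{-u/2}\,du=3$. So for independent sums $X_1,\dots,X_t$ of this kind, with means $\mu_i$, Markov's inequality gives
$$\mathbb P\Big(\sum_{i=1}^t h(X_i,\mu_i)\ge u\Big)\le3^te^{-u/2}. \tag{4}$$

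### Step 1: the union bound

Add zero rows to make all matrices $n\times n$, where $n=n_2$. For a matrix $M$, write $M(i,T)=\sum_{j\in T}M_{ij}$. Put $L_t=\log(en/t)\ge1$ for $1\le t\le n$.

Consider the event that, for every $t$ and all $S,T\subseteq[n]$ with $|S|=|T|=t$,
$$\sum_{i\in S}h\big(A(i,T),P(i,T)\big)\le12\,r\,tL_t, \tag{5}$$
and that the same holds for $A^{\mathsf T}$ and $P^{\mathsf T}$. We have $\binom nt\le e^{tL_t}$. Also $tL_t\ge\log(en)$, because $tL_t$ increases on $[1,n]$. By (4), the event fails with probability at most
$$2\sum_{t=1}^ne^{2tL_t}\,3^t\,e^{-6rtL_t}\le2\sum_{t=1}^ne^{-(r+1)tL_t}\le2n(en)^{-r-1}\le\tfrac12n^{-r}.$$
Assume from now on that it holds. The rest of the proof is deterministic.

### Step 2: heavy and light rows

Fix $S,T$ of size $t$. Call $i\in S$ *heavy* if $A(i,T)>5d\sqrt{t/n}$, and *light* otherwise. Recall that $P(i,T)\le dt/n$.

For a heavy row,
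$$\frac{A(i,T)}{eP(i,T)}\ge\frac5e\sqrt{n/t}\ge\sqrt{en/t}.$$
By (2), its term in (5) is at least $A(i,T)L_t/2$. Therefore
$$\sum_{i\text{ heavy}}A(i,T)\le mt,\qquad\text{where } m=\lceil24r\rceil\le25r. \tag{6}$$

For a light row, both $A(i,T)$ and $P(i,T)$ are at most $5d\sqrt{t/n}$. So (2) and (5) give
$$\sum_{i\text{ light}}\big(A(i,T)-P(i,T)\big)^2\le120\,rd\,t\sqrt{t/n}\,L_t=(tg_t)^2, \tag{7}$$
where
$$g_t=\sqrt{\frac{120\,rd}n\,f(t/n)},\qquad f(u)=\frac{\log(e/u)}{\sqrt u}.$$
The function $f$ decreases on $(0,1]$ and has integral $6$. Hence
$$tg_t\le g_1+\dots+g_t,\qquad \|g\|\le\sqrt{720\,rd}\le27\sqrt{rd}. \tag{8}$$

### Step 3: summation by parts

Fix a reduction $W$ and put $\Delta=\Delta(W)$. Let $M$ be either $W-P$ or $P-A$. We claim that, for all nonnegative unit vectors $x,y$,
$$x^{\mathsf T}My\le\Lambda:=54\sqrt{rd}+10\sqrt{r\Delta}. \tag{9}$$
Since $0\le W\le A$, both choices of $M$ satisfy
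$$M(i,T)\le\begin{cases}|A(i,T)-P(i,T)|&\text{if $i$ is light},\\ W(i,T)&\text{if $i$ is heavy}.\end{cases} \tag{10}$$
For $M=P-A$, the second line holds because $M(i,T)<0$ on heavy rows.

Property (5) is unaffected by relabeling rows or columns. We may therefore assume $x_1\ge\dots\ge x_n$ and $y_1\ge\dots\ge y_n$. Set $x_{n+1}=y_{n+1}=0$, and write
$$x=\sum_s(x_s-x_{s+1})\mathbf 1_{[s]},\qquad y=\sum_t(y_t-y_{t+1})\mathbf 1_{[t]}.$$
Expand $x^{\mathsf T}My$ and separate the terms with $s\le t$ from those with $s>t$:
$$\begin{aligned}x^{\mathsf T}My={}&\sum_{t=1}^n(y_t-y_{t+1})\sum_{i\le t}(x_i-x_{t+1})\,M(i,[t])\\&+\sum_{s=1}^n(x_s-x_{s+1})\sum_{j\le s}(y_j-y_s)\,M^{\mathsf T}(j,[s]).\end{aligned} \tag{11}$$

Let $z_1\ge z_2\ge\cdots$ be the $n^2$ numbers $x_iW_{ij}$ in decreasing order, followed by zeros. This sequence does not depend on $t$, and
$$\|z\|^2=\sum_ix_i^2\sum_jW_{ij}^2\le\Delta.$$

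Consider the inner sum in the first line of (11). Its coefficients satisfy $0\le x_i-x_{t+1}\le x_i$. Apply (10) with $S=T=[t]$.

- The light rows contribute at most $tg_t$, by (7) and Cauchy–Schwarz.
- The heavy rows contribute at most $\sum_{i\text{ heavy}}\sum_{j\le t}x_iW_{ij}$. By (6), this sum has at most $mt$ nonzero terms.

By (8), the inner sum is therefore at most
$$(g_1+\dots+g_t)+(z_1+\dots+z_{mt}).$$
Multiply by $y_t-y_{t+1}\ge0$ and sum over $t$. The coefficient of each $g_\ell$ and each $z_\ell$ telescopes. So the first line of (11) is at most
$$\sum_{\ell=1}^ng_\ell\,y_\ell+\sum_{\ell=1}^{mn}z_\ell\,y_{\lceil\ell/m\rceil}\le\|g\|+\sqrt m\,\|z\|\le27\sqrt{rd}+5\sqrt{r\Delta}.$$
Since $0\le y_j-y_s\le y_j$ for $j\le s$, the same argument for the transposes bounds the second line. This proves (9).

### Step 4: signs

For nonnegative $x,y$, let $x',y'$ be obtained by zeroing their coordinates in $I$ and $J$ respectively. Since $W\ge0$, and $W=A$ on $I^c\times J^c$,
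$$x^{\mathsf T}(P-W)y\le x'^{\mathsf T}(P-A)y'+x^{\mathsf T}P^{I,J}y\le\big(\Lambda+\|P^{I,J}\|\big)\|x\|\|y\|.$$
Now split arbitrary unit vectors into positive and negative parts, $x=x^+-x^-$ and $y=y^+-y^-$. By (9) and the last display,
$$\begin{aligned}x^{\mathsf T}(W-P)y\le{}&\Lambda\big(\|x^+\|\|y^+\|+\|x^-\|\|y^-\|\big)\\&+\big(\Lambda+\|P^{I,J}\|\big)\big(\|x^+\|\|y^-\|+\|x^-\|\|y^+\|\big).\end{aligned}$$
Both sums of products are at most $1$ by Cauchy–Schwarz. Hence $\|W-P\|\le2\Lambda+\|P^{I,J}\|$. ∎

## 3. Proof of Theorem 1

It remains to bound the thresholds and the right side of (1). One lemma handles both rows and columns.

**Lemma 3.** *Let $D_1,\dots,D_N$ be the row sums of a matrix with independent Bernoulli entries. Let their means $\mu_i$ have average $\bar\mu$ and maximum $\mu_*$. Suppose that $0<\bar\mu\le N/2$ and that at least $8N/\bar\mu$ of the $\mu_i$ equal $\mu_*$. Then, with probability at least $1-3e^{-N}$, the index $\alpha=\lfloor N/\bar D\rfloor$ lies in $[1,N]$ and*
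$$D_{(\alpha)}\le42\mu_*,\qquad\sum_{i\in I}\mu_i\le60N,\quad\text{where } I=\{i:D_i\ge3D_{(\alpha)}\}.$$

*Proof.* The hypothesis forces $\bar\mu\ge8$. Put $h_i=h(D_i,\mu_i)$. By (3) and (4), with probability at least $1-3e^{-N}$,
$$h(N\bar D,N\bar\mu)<N\qquad\text{and}\qquad\sum_ih_i\le5N.$$
By (2), $h(x,\mu)\ge\mu/8$ whenever $x\le\mu/2$ or $x\ge2\mu$. So the first inequality gives $\bar\mu/2<\bar D<2\bar\mu$. Thus $1\le\alpha\le N$ and
$$\frac N{4\bar\mu}\le\alpha\le\frac{2N}{\bar\mu}.$$
Again by (2),
$$D_i\ge v>\mu_*\quad\Longrightarrow\quad h_i\ge\frac{(v-\mu_*)^2}{2v}. \tag{12}$$

Write $u=D_{(\alpha)}$. If $u>\mu_*$, apply (12) to the $\alpha$ largest degrees:
$$5N\ge\alpha\,\frac{(u-\mu_*)^2}{2u}\ge\frac N{8\mu_*}(u-2\mu_*).$$
Hence $u\le42\mu_*$, which is the first assertion.

For the second, suppose first that $u\ge\mu_*/2$. Each $i\in I$ then has $D_i\ge3\mu_*/2$, so $h_i\ge\mu_*/12$ by (12). This gives $\sum_{i\in I}\mu_i\le60N$.

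Suppose instead that $u<\mu_*/2$. At least $4\alpha$ indices have mean $\mu_*$, and fewer than $\alpha$ indices have $D_i>u$. So at least $3\alpha$ indices have $h_i\ge\mu_*/8$, and therefore $\alpha\mu_*\le14N$. Each $i\in I$ has either $D_i>u$ or $D_i=0$, and in the latter case $\mu_i=h_i$. Hence $\sum_{i\in I}\mu_i\le\alpha\mu_*+5N\le19N$. ∎

*Proof of Theorem 1.* Expected degrees are constant on clusters, so on each side a whole cluster attains the maximum. We check the hypotheses of Lemma 3 using (A2).

- For the rows, $N=n_1$ and $\bar\mu=\bar d\in[8\beta k_1,\,N/2]$. Every cluster has size at least $N/(\beta k_1)\ge8N/\bar\mu$.
- For the columns, $N=n_2$ and $\bar\mu=n_1\bar d/n_2\in[8\beta k_2,\,N/2]$. Every cluster has size at least $N/(\beta k_2)\ge8N/\bar\mu$.

On both sides $\mu_*\le d$. So, outside an event of probability $6e^{-n_1}$, every output satisfies
$$\Delta(W)\le\max\{\tau_1,\tau_2\}\le126d,$$
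and (1) gives $\|P^{I,J}\|^2\le120d$. Theorem 2 holds for all $I,J,W$ simultaneously, so it applies to these data-dependent choices. It gives
$$\|W-P\|\le\big(108+20\sqrt{126}+\sqrt{120}\big)\sqrt{rd}\le350\sqrt{rd}.\qquad∎$$

**Remark (the condition $0\le W\le A$).** Take $n_1=n_2=n\to\infty$ and $P_{ij}=d/n$, with $d\ge90$ fixed. With probability tending to one, most degrees are positive and both thresholds lie in $[1,126d]$. Then $J\ne[n]$, while $|I|\to\infty$ in probability.

Erase the rows in $I$ and the columns in $J$. Then put a single $1$ in each row of $I$, always in the same column outside $J$. All the sum constraints hold, but $\|W-P\|\ge(1-d/n)\sqrt{|I|}\to\infty$. So the theorem would be false if the algorithm could create new edges.

## 4. Consistency of spectral clustering

Let $k=\min\{k_1,k_2\}$. Let $\widehat W=\widehat U\widehat\Sigma\widehat V^{\mathsf T}$ be a rank-$k$ truncated singular value decomposition of the regularized matrix $W$.

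A *$\kappa$-approximate $k_1$-means solution* for a matrix $\widehat X$ is a matrix $\widetilde X$ with at most $k_1$ distinct rows such that $\|\widehat X-\widetilde X\|_F\le\kappa\|\widehat X-Y\|_F$ for every $Y$ with at most $k_1$ distinct rows. Equal rows of $\widetilde X$ form the estimated clusters. The algorithms SC-1, SC-RR and SC-RRE of [ZA] compute such a solution for $\widehat U$, $\widehat W$ and $\widehat U\widehat\Sigma$ respectively. The *error* is the fraction of misclassified rows under the best matching of labels.

Write the value of $P$ on block $(s,\ell)$ as $\Psi_{s\ell}/\sqrt{n_1n_2}$. Put $\pi_{1s}=n_{1s}/n_1$ and $\pi_{2\ell}=n_{2\ell}/n_2$, and define
$$G_{st}=\sum_\ell\pi_{2\ell}(\Psi_{s\ell}-\Psi_{t\ell})^2,\qquad\Psi_\wedge^2=\min_{s\ne t}G_{st},\qquad\widetilde\Psi_\wedge^2=\min_{s\ne t}\pi_{1s}G_{st}.$$
Let $\sigma_k$ be the $k$th singular value of $P$. Let $\beta_1$ satisfy $2/(\pi_{1s}^{-1}+\pi_{1t}^{-1})\le\beta_1/k_1$ for all $s\ne t$.

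**Corollary 4.** *Assume the block model with (A2), and put $K=32\cdot350^2(1+\kappa)^2$. With probability at least $1-2/n_2$, the following hold.*

*(a) If $Kkd<\widetilde\Psi_\wedge^2$, then SC-RR and SC-RRE have error at most $Kkd/\Psi_\wedge^2$.*

*(b) If $k_1=k$ and $2Kkd<\sigma_k^2$, then SC-1 has error at most $K\beta_1d/\sigma_k^2$.*

These are the three theorems of [ZA, Section 5]. Their SC-RRE theorem inherits (A2) from the SC-RR theorem from which it is deduced. It also assumes an isometry-invariant $k$-means routine, which is not needed here.

*Proof.* Apply Theorem 1 with $r=1$. Assumption (A2) gives $n_1\ge180$ and $n_2\le n_1^{3/2}$, so $6e^{-n_1}\le1/n_2$.

The matrix $P$ has rank at most $k$, and $\widehat W$ is a best approximation to $W$ of rank at most $k$ in operator norm. Hence $\|\widehat W-P\|\le2\|W-P\|$. Since $\widehat W-P$ has rank at most $2k$,
$$4(1+\kappa)^2\|\widehat W-P\|_F^2\le Kkd. \tag{13}$$

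*The $k$-means step.* Suppose all rows of a matrix $X$ in cluster $s$ equal $c_s$. Put
$$\delta_s=\min_{t\ne s}\|c_s-c_t\|,\qquad E=4(1+\kappa)^2\|\widehat X-X\|_F^2.$$
We claim that if $E<\min_sn_{1s}\delta_s^2$, then every $\kappa$-approximate solution $\widetilde X$ for $\widehat X$ has error at most $E/(n_1\min_s\delta_s^2)$.

The triangle inequality gives $4\|\widetilde X-X\|_F^2\le E$. Call an index in cluster $s$ *good* if its row of $\widetilde X$ is at distance less than $\delta_s/2$ from $c_s$. At most $E/\min_s\delta_s^2$ indices are not good, and every cluster contains a good index. Good indices from different clusters have different rows in $\widetilde X$. As there are at most $k_1$ distinct rows, good indices from the same cluster have equal rows. So all good indices are correctly classified, which proves the claim.

*SC-RR.* Take $X=P$ and $\widehat X=\widehat W$. Then $\|c_s-c_t\|^2=G_{st}/n_1$, so (13) and the claim give the bound.

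*SC-RRE.* Let $\widetilde X$ be a $\kappa$-approximate solution for $\widehat U\widehat\Sigma=\widehat W\widehat V$. For any $Y$ with at most $k_1$ distinct rows,
$$\|\widehat W-\widetilde X\widehat V^{\mathsf T}\|_F=\|\widehat W\widehat V-\widetilde X\|_F\le\kappa\|(\widehat W-Y)\widehat V\|_F\le\kappa\|\widehat W-Y\|_F.$$
So $\widetilde X\widehat V^{\mathsf T}$ is a valid output of SC-RR, and it defines the same clusters as $\widetilde X$.

*SC-1.* Let the columns of $U$ be the normalized indicator vectors of the $k$ row clusters. Then $P=UR$, where the $k\times n_2$ matrix $R$ has least singular value $\sigma_k$. Let $\Pi$ be the orthogonal projection onto the orthogonal complement of the range of $\widehat U$. Since $\Pi UR=\Pi(P-\widehat W)$,
$$\|\Pi U\|_F\le\|P-\widehat W\|_F/\sigma_k.$$
Take a singular value decomposition $U^{\mathsf T}\widehat U=O_1\operatorname{diag}(\gamma_j)O_2^{\mathsf T}$, so that $0\le\gamma_j\le1$. Set $X=UO_1O_2^{\mathsf T}$ and $\widehat X=\widehat U$. Then
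$$\|\widehat U-X\|_F^2=2\sum_j(1-\gamma_j)\le2\sum_j(1-\gamma_j^2)=2\|\Pi U\|_F^2.$$
By (13), $E\le2Kkd/\sigma_k^2<1$. The centers of $X$ satisfy $\|c_s-c_t\|^2=n_{1s}^{-1}+n_{1t}^{-1}$. Thus $n_{1s}\delta_s^2\ge1$ and $n_1\delta_s^2\ge2k/\beta_1$, and the claim gives (b). ∎
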